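# A short proof of the Vergara–Zacher theorems on semilinear subdiffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara and Zacher proved well-posedness, stability, instability and blowup theorems for $\partial_t(k*(u-u_0))-\operatorname{div}(A\nabla u)=f(u)$, with a general kernel of type $\mathcal{PC}$ and bounded measurable coefficients. We give a short proof of all four theorems under the original hypotheses, including the linear theory on which they rest. One elementary inequality gives both linear existence and a comparison principle. The rest is a contraction argument and comparison with explicit functions.

## 1. The theorems

Let $\Omega\subset\mathbb R^N$ be any bounded domain. Write $Q_T=(0,T)\times\Omega$ and $(k*v)(t)=\int_0^tk(t-s)v(s)\,ds$. We study

$$
\partial_t\big(k*(u-u_0)\big)-\operatorname{div}\big(A(t,x)\nabla u\big)=f(u),\qquad u|_{\partial\Omega}=0, \tag{1}
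$$

under the assumptions of Vergara and Zacher [VZ]:

- The kernel $k\in L^1_{\rm loc}[0,\infty)$ is nonnegative and nonincreasing, and $k*l=1$ on $(0,\infty)$ for some $l\in L^1_{\rm loc}[0,\infty)$.
- The matrix $A$ is measurable and bounded on each $Q_T$, and $A\xi\cdot\xi\ge\nu|\xi|^2$ for some $\nu>0$.
- The function $f$ is locally Lipschitz on an open interval $I\ni0$, and $u_0\in L^\infty(\Omega)$ has essential range in $I$.

Put $L=1*l$ and $V=H^1_0(\Omega)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\mathcal Au,\varphi\rangle=\int_\Omega A\nabla u\cdot\nabla\varphi$. Inequalities between functions hold almost everywhere.

For $u\in L^2(0,T;H^1(\Omega))$, $u_0\in L^2(\Omega)$ and $g\in L^2(Q_T)$, we say that $Du+\mathcal Au=g$ *with initial value* $u_0$ if

$$
\int_0^T\Big[-\big(k*(u-u_0),\eta'\big)+\langle\mathcal Au,\eta\rangle\Big]dt=\int_0^T(g,\eta)\,dt \tag{2}
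$$

for all $\eta$ in
$$\mathcal T=\{\eta\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;V):\eta(T)=0\}.$$

A *solution of (1) on $Q_T$* is a function $u\in L^\infty(Q_T)\cap L^2(0,T;V)$, with essential range in $I$, that satisfies (2) with $g=f(u)$. This is the notion used in [VZ]. Their further condition, that $k*u$ belongs to $C([0,T];L^2(\Omega))$ and vanishes at $0$, is automatic for bounded $u$.

**Theorem A** (well-posedness; [VZ, Theorem 4.1]).

1. There is a maximal time $t_*\in(0,\infty]$ such that (1) has a unique solution $u$ on $Q_a$ for every $a<t_*$.
2. If $\|u_0\|_\infty\le\delta<\varepsilon$, then $|u|\le\varepsilon$ on $Q_a$ for some $a\in(0,t_*)$. The same $a$ serves for all such $u_0$ with values in a fixed compact subset of $I$.
3. If $u_0\ge0$ and $f(0)\ge0$, then $u\ge0$.
4. If $t_*<\infty$, then $u$ does not remain in any compact subset of $I$. In particular, if $I=\mathbb R$, then $\|u\|_{L^\infty(Q_a)}\to\infty$ as $a\uparrow t_*$.
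5. Solutions $u,\bar u$ on $Q_a$ with data $u_0,\bar u_0$ satisfy $\|u-\bar u\|_{L^\infty(Q_a)}\le C\|u_0-\bar u_0\|_\infty$. Here $C$ depends only on $f$, $a$, $l$ and the union of the essential ranges of $u$ and $\bar u$.

In Theorems B–D, $A$ is independent of $t$, and
$$\lambda_*=\inf\{\langle\mathcal Az,z\rangle:z\in V,\ \|z\|=1\}.$$
We have $\lambda_*\ge\nu\lambda_1>0$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. If $A$ is symmetric, then $\lambda_*$ is the first eigenvalue of $\mathcal A$, and $\psi\in V$ denotes the positive eigenfunction with $\int_\Omega\psi=1$. The condition $f'(0)<\lambda_*$ therefore covers both stability conditions (a) and (b) of [VZ]. For $\gamma>0$, let $s_\gamma$ be the solution of $s_\gamma+\gamma\,l*s_\gamma=1$.

**Theorem B** (stability; [VZ, Theorem 5.1]). Suppose that $f(0)=0$, that $f'(0)$ exists, and that $f'(0)<\lambda_*$. There are $C,\gamma,\delta_0>0$ such that $\|u_0\|_\infty\le\delta_0$ implies $t_*=\infty$ and
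$$
|u(t,x)|\le C\|u_0\|_\infty\,s_\gamma(t)\le\frac{C\|u_0\|_\infty}{1+\gamma L(t)}.
$$
Thus $0$ is stable in $L^\infty$, and it is asymptotically stable if $l\notin L^1(0,\infty)$.

**Theorem C** (instability; [VZ, Theorem 5.2]). Let $A$ be symmetric and $l\notin L^1(0,\infty)$. Suppose that $f(0)=0$, that $f'(0)$ exists, and that $f'(0)>\lambda_*$. Then $0$ is unstable.

**Theorem D** (blowup; [VZ, Theorem 6.2]). Let $A$ be symmetric, and let $f$ be convex and $C^1$ on $I=(\alpha_0,\infty)$. Suppose that, for some $\alpha>0$, we have $f>0$ on $[\alpha,\infty)$ and $\int_\alpha^\infty dy/f(y)<\infty$. There is $M=M(\lambda_*,f,l)>0$ such that, if $u_0\ge0$ and $(u_0,\psi)\ge M$, then $t_*<\infty$ and $\|u\|_{L^\infty(Q_a)}\to\infty$ as $a\uparrow t_*$.

## 2. Previous work and what is new

The only proof I know in this generality is that of [VZ]. It imports:

- the theory of completely positive kernels [CN];
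- linear existence, proved by Galerkin approximation [Z2];
- a weak formulation regularized by Yosida approximation, and a maximum principle [Z1];
- a convexity inequality for regular kernels [KSVZ];
- an argument for positive parts of subsolutions, and the decay of $s_\gamma$ [VZ2].

Yosida regularization remains the tool used for such weak solutions in recent work [RZ]. Other treatments of the semilinear problem assume a time-independent self-adjoint operator [KTT, To] or the Caputo derivative [ACK, HLY]. The blowup proof in [To] quotes [VZ] for its decisive step.

What is new here is the proof, which assumes none of these results. It makes three simplifications.

1. **The kernel is never regularized.** A monotone kernel is a superposition of indicators of intervals. For an indicator, the only inequality we need is $(a-b)a_+\ge\frac12(a_+^2-b_+^2)$. Used forward in time it gives comparison, and hence $l\ge0$. Used backward in time it gives existence.
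2. **The equation is never restarted.** We truncate $f$ and solve for all time. A single barrier then gives local existence, A(2) and the continuation criterion. This removes the second fixed point construction of [VZ], with its time shift and auxiliary maximum principle. It also removes the exit time argument and the positive part lemma from the stability proof.
3. **Blowup reduces to an ordinary differential equation.** If $y$ is increasing and convex, then $k*y'\le y'\int_0^Tk$ on $(0,T)$. This replaces both the nonlinear chain rule and the time-shifting argument that keeps the eigenfunction average large in [VZ]. Instability needs only $l\ge0$.

Several ingredients are borrowed. Lemma 1 is an integrated special case of the known convexity inequality [Z1, KSVZ], with a direct proof. Allen [Al] used Steklov averages to prove uniqueness for time-fractional equations. Lemma 3 follows the method of Lions [Li]. Barriers of the forms $c+c'L$ and $s_\gamma\vartheta$ appear in [VZ]. The eigenfunction method is due to Kaplan [Ka], and the level set argument in Section 5 is classical [LU]. For the Caputo kernel and a power nonlinearity, our blowup barrier is of the form used by Huang, Liu and Yamamoto [HLY], who verify it by a power series computation.

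We use only textbook facts: the Riesz, Lax–Milgram and contraction theorems, standard integral inequalities, basic properties of Sobolev spaces, and the existence of $\psi$.

## 3. The linear equation

Taking $\eta(t)=\varphi\int_t^T\xi$ in (2), with $\varphi\in V$ and $\xi\in L^2(0,T)$, gives

$$
k*(u-u_0)+1*\mathcal Au=1*g\qquad\text{in }V'\text{ for a.e. }t. \tag{3}
$$

For functions $w,b\in L^2(0,T)$ of time alone, $Dw=b$ with initial value $w_0\in\mathbb R$ means $k*(w-w_0)=1*b$. Since $k*l=1$,

$$
Dw=b\iff w=w_0+l*b. \tag{4}
$$

Such a $w$, regarded as a function on $Q_T$, satisfies $Dw+\mathcal Aw=b$. We extend all functions by zero to $t<0$.

**Lemma 1.** If $v$ is absolutely continuous on $[0,T]$ and $v(0)=0$, then for $t\le T$,
$$
\int_0^t(k*v')\,v_+\,ds\ge\tfrac12(k*v_+^2)(t),\qquad
\int_0^t(k*v')\,v\,ds\ge\tfrac12(k*v^2)(t).
$$

*Proof.* The second inequality is the sum of the first for $v$ and for $-v$. The first is linear in $k=\int_0^\infty\mathbf 1_{\{k>r\}}\,dr$. Since $k$ is nonincreasing, Fubini's theorem reduces it to the case $k=\mathbf 1_{(0,\tau)}$. In that case
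$$
(k*v')(s)\,v_+(s)=\big(v(s)-v(s-\tau)\big)v_+(s)\ge\tfrac12\big(v_+^2(s)-v_+^2(s-\tau)\big).
$$
The integral of the right side over $(0,t)$ is $\frac12\int_{t-\tau}^tv_+^2=\frac12(k*v_+^2)(t)$. ∎

**Lemma 2** (comparison). Let $Du+\mathcal Au=g$ and $Dw+\mathcal Aw=\tilde g$ on $Q_T$, with initial values $u_0\le w_0$. Assume that $u\in L^2(0,T;V)$ and $w\ge0$. If, for some constant $C\ge0$,
$$g-\tilde g\le C(u-w)\quad\text{on }\{u>w\},$$
then $u\le w$. The same holds for functions of time alone with $Du=g$ and $Dw=\tilde g$, with no sign condition on $w$.

*Proof.* Put $v=u-w$, $v_0=u_0-w_0$ and $G=g-\tilde g$. For any $z$, let $z_h(t)=\frac1h\int_{t-h}^tz$. The backward difference quotient of (3) for $v$ reads
$$
k*v_h'+(\mathcal Av)_h=G_h+k_hv_0 .
$$
We have $v_h(t)_+\in V$. Indeed, if $\varphi_n\in C_c^\infty(\Omega)$ tend to $u_h(t)$ in $V$, then the functions $(\varphi_n-w_h(t))_+$ have compact support and converge weakly in $H^1$ to $v_h(t)_+$.

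Pair the equation with $(v_h)_+$ and integrate in time. Using $k_hv_0\le0$, and Lemma 1 for a.e. $x$, we get
$$
\tfrac12\big(k*\|(v_h)_+\|^2\big)(t)+\int_0^t\langle(\mathcal Av)_h,(v_h)_+\rangle\,ds\le\int_0^t\big(G_h,(v_h)_+\big)\,ds .
$$
As $h\to0$, we have $(\mathcal Av)_h\to\mathcal Av$ in $L^2(0,T;V')$ and $G_h\to G$ in $L^2(Q_T)$. Also $(v_h)_+\to v_+$ strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;V)$. Since $\langle\mathcal Av,v_+\rangle\ge0$ and $Gv_+\le Cv_+^2$, the function $p=\|v_+\|^2$ satisfies

$$
\int_0^t\big(k(t-s)-2C\big)\,p(s)\,ds\le0\qquad\text{for a.e. }t. \tag{5}
$$

Now $k(0+)=\infty$, because $1=(k*l)(t)\le k(0+)\int_0^t|l|$ for arbitrarily small $t$. Hence $k>2C$ on some interval $(0,\tau)$. Then (5) forces $p=0$ on $(0,\tau)$, next on $(\tau,2\tau)$, and so on. For functions of time alone, omit $\mathcal A$ and the integration in $x$. ∎

The function $l_h=l*(h^{-1}\mathbf 1_{(0,h)})$ has initial value $0$ and satisfies $Dl_h\ge0$, by (4). So $l_h\ge0$ by Lemma 2, and letting $h\to0$ gives
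$$l\ge0.$$

Next, let $u\in L^2(0,T;V)$ satisfy $Du+\mathcal Au=g$, where $|g(t,x)|\le b(t)$ and $u_0,b$ are bounded. Comparing $\pm u$ with $\|u_0\|_\infty+l*b$ gives

$$
|u|\le\|u_0\|_\infty+l*b. \tag{6}
$$

**Lemma 3** (existence). For $u_0\in L^2(\Omega)$ and $g\in L^2(Q_T)$, there is a unique $u\in L^2(0,T;V)$ satisfying (2).

*Proof.* Uniqueness follows from (6) applied to a difference of solutions. Write (2) as $B(u,\eta)=E(\eta)$, where
$$
B(u,\eta)=\int_0^T\big[-(k*u,\eta')+\langle\mathcal Au,\eta\rangle\big]dt,\qquad E(\eta)=\int_0^T(g+ku_0,\eta)\,dt .
$$
Let $\mathcal H\supset\mathcal T$ be the Hilbert space of those $u\in L^2(0,T;V)$ for which
$$\|u\|_{\mathcal H}^2=\int_0^T\big(\nu\|\nabla u\|^2+\tfrac12k\|u\|^2\big)dt<\infty.$$
The functionals $E$ and $B(\cdot,\eta)$, for fixed $\eta\in\mathcal T$, are bounded on $\mathcal H$. Thus $B(u,\eta)=(u,R\eta)_{\mathcal H}$ for a linear map $R:\mathcal T\to\mathcal H$.

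For $\eta\in\mathcal T$, put $\zeta(t)=\eta(T-t)$. By Fubini's theorem and Lemma 1,
$$
-\int_0^T(k*\eta,\eta')\,dt=\int_0^T(k*\zeta',\zeta)\,dt\ge\tfrac12\big(k*\|\zeta\|^2\big)(T)=\tfrac12\int_0^Tk\|\eta\|^2dt .
$$
Hence $B(\eta,\eta)\ge\|\eta\|_{\mathcal H}^2$, and so $\|R\eta\|_{\mathcal H}\ge\|\eta\|_{\mathcal H}$. Therefore $R\eta\mapsto E(\eta)$ is a well-defined bounded functional on $R(\mathcal T)$. The Riesz theorem, in the closure of $R(\mathcal T)$, gives $u\in\mathcal H$ with $E(\eta)=(u,R\eta)_{\mathcal H}=B(u,\eta)$ for all $\eta\in\mathcal T$. ∎

## 4. Proof of Theorem A

**The truncated equation.** For a compact interval $J\subset I$, let $f_J:\mathbb R\to\mathbb R$ be $f$ composed with the nearest point projection onto $J$. Let $\Lambda_J$ be its Lipschitz constant. Fix $T$, choose $\omega\ge0$ with $\Lambda_J\int_0^Te^{-\omega t}l(t)\,dt\le\frac12$, and give $L^\infty(Q_T)$ the norm $\|z\|_\omega=\|e^{-\omega t}z\|_\infty$.

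For bounded $z$ and $u_0$, let $\Phi(z,u_0)$ be the solution of $Du+\mathcal Au=f_J(z)$ given by Lemma 3. It is bounded, by (6). Applying (6) to a difference, with $b(t)=\Lambda_Je^{\omega t}\|z-\bar z\|_\omega$, gives
$$
\|\Phi(z,u_0)-\Phi(\bar z,\bar u_0)\|_\omega\le\|u_0-\bar u_0\|_\infty+\tfrac12\|z-\bar z\|_\omega .
$$
So $\Phi(\cdot,u_0)$ has a unique fixed point. Since $T$ is arbitrary, the equation with $f_J$ in place of $f$ has a unique global solution $U_J$. Moreover,

$$
\|U_J-\bar U_J\|_{L^\infty(Q_T)}\le2e^{\omega T}\|u_0-\bar u_0\|_\infty . \tag{7}
$$

The function $U_J$ solves (1) as long as it takes values in $J$. Conversely, every solution of (1) with values in $J$ equals $U_J$. Given two solutions, take $J$ to be the convex hull of their essential ranges. Then (7) proves A(5) and uniqueness.

**Existence and continuation.** Let $[m,M]\subset I$ contain $0$ and the values of $u_0$. Let $0\le a<\infty$, and suppose that (1) has a solution with values in $[m,M]$ on every $Q_{a'}$ with $0<a'<a$. For $a=0$ this assumption is empty.

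Choose $\rho>0$ with $J=[m-\rho,M+\rho]\subset I$. Put $\beta=\max_J|f|$ and $b=\beta\mathbf 1_{(a,\infty)}$, so that $(l*b)(t)=\beta L((t-a)_+)$.

On $Q_a$ we have $m\le U_J\le M$. So $U_J$ can exceed $w=M+l*b$ only at times $t>a$, and there $f_J(U_J)\le\beta=Dw$. Lemma 2 gives $U_J\le w$. The same argument applies to $-U_J$ and $-m+l*b$. Thus
$$
m-\beta L\big((t-a)_+\big)\le U_J\le M+\beta L\big((t-a)_+\big).
$$
Choose $\tau>0$ with $\beta L(\tau)\le\rho$. Then $U_J$ takes values in $J$ on $Q_{a+\tau}$, so it solves (1) there.

Let $t_*$ be the supremum of all times up to which (1) has a solution. The case $a=0$ gives $t_*>0$, which completes A(1). With $[m,M]\subset[-\delta,\delta]$ and $\rho\le\varepsilon-\delta$, it also gives A(2). If A(4) failed, the case $a=t_*$ would extend the solution beyond $t_*$, which is impossible.

**Positivity.** Let $u_0\ge0$, $f(0)\ge0$ and $a<t_*$. Let $J$ contain $0$ and the values of $u$ on $Q_a$. On $\{-u>0\}$ we have $-f(u)\le f(0)-f(u)\le\Lambda_J(-u)$. Lemma 2, applied to $-u$ and $0$, gives A(3). ∎

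## 5. Proof of Theorem B

Choose $\mu\in(0,\lambda_*)$ and $\gamma>0$ with $f'(0)<\mu-\gamma$. Then choose $J=[-\rho,\rho]\subset I$, with $\rho>0$, such that

$$
f(y)/y\le\mu-\gamma\qquad\text{for }0<|y|\le\rho. \tag{8}
$$

The barrier will be a product of a function of $t$ and a function of $x$.

**The time factor.** The equation $r+\gamma\,l*r=l$ has a unique locally integrable solution, by contraction in $L^1(0,T)$ with weight $e^{-\omega t}$ for large $\omega$. The same is true of the equation defining $s_\gamma$, and substitution shows that $s_\gamma=1-\gamma\,(1*r)$. By (4),
$$Dr_h=h^{-1}\mathbf 1_{(0,h)}-\gamma r_h,\qquad Ds_\gamma=-\gamma s_\gamma,$$
with initial values $0$ and $1$. Comparison with $0$ gives $r_h\ge0$ and $s_\gamma\ge0$. Hence $r\ge0$, so $s_\gamma$ is nonincreasing. Therefore
$$1=s_\gamma+\gamma\,l*s_\gamma\ge(1+\gamma L)\,s_\gamma .$$

**The space factor.** The form $\mathfrak a(z,\varphi)=\langle\mathcal Az,\varphi\rangle-\mu(z,\varphi)$ satisfies $\mathfrak a(z,z)\ge\nu(1-\mu/\lambda_*)\|\nabla z\|^2$ on $V$. By the Lax–Milgram theorem, there is $e\in V$ with $\mathfrak a(e,\varphi)=\mu\int_\Omega\varphi$ for all $\varphi\in V$. Taking $\varphi=e_-$ gives $\mathfrak a(e_-,e_-)\le0$, so $e\ge0$. Thus $\vartheta=1+e$ satisfies
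$$\vartheta\ge1,\qquad\mathcal A\vartheta=\mu\vartheta.$$

The function $\vartheta$ is bounded. This is classical, but we include the proof. For $m\ge1$, put $z=(\vartheta-m)_+\in V$ and $\phi(m)=\int_\Omega z$. Then $\phi$ is Lipschitz, and $-\phi'(m)=|\{\vartheta>m\}|$ a.e. Testing the equation with $z$ gives $\mathfrak a(z,z)=\mu m\phi$. Fix $q>2$ with $V\subset L^q(\Omega)$. The Hölder and Sobolev inequalities give
$$
\phi^2\le(-\phi')^{2-2/q}\,\|z\|_{L^q}^2\le C(-\phi')^{2-2/q}\,m\phi .
$$
With $\theta=(2-2/q)^{-1}<1$, this says that $(\phi^{1-\theta})'\le-c\,m^{-\theta}$ as long as $\phi>0$, for a constant $c>0$. Since $\int_1^\infty m^{-\theta}dm=\infty$, the function $\phi$ vanishes at a finite $m$.

**Comparison.** Let $\|u_0\|_\infty\le\delta_0:=\rho/\|\vartheta\|_\infty$, and put
$$w(t,x)=\|u_0\|_\infty\,s_\gamma(t)\,\vartheta(x).$$
Then $0\le w\le\rho$, and $Dw+\mathcal Aw=(\mu-\gamma)w$ with initial value $\|u_0\|_\infty\vartheta\ge|u_0|$. By (8), for either choice of sign,
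$$
\pm f_J(U_J)-(\mu-\gamma)w\le\pm\big(f_J(U_J)-f_J(\pm w)\big)\le\Lambda_J\,|\pm U_J-w| .
$$
Lemma 2 gives $|U_J|\le w\le\rho$ for all time. So $U_J$ is a global solution of (1), and the theorem holds with $C=\|\vartheta\|_\infty$. ∎

## 6. Proofs of Theorems C and D

Put $W(t)=(u(t),\psi)$ and $W_0=(u_0,\psi)$. Pairing (3) with $\psi$ and using the symmetry of $A$ gives

$$
DW=(f(u),\psi)-\lambda_*W. \tag{9}
$$

**Proof of Theorem C.** Choose $\kappa,\rho>0$ with $f(y)\ge(\lambda_*+\kappa)y$ on $[0,\rho]\subset I$. If $0$ were stable, a small constant $u_0>0$ would give a global solution with $|u|\le\rho$. By A(3), $u\ge0$. Hence $0\le W\le\rho$, and (9) and (4) give

$$
W\ge W_0+\kappa\,l*W. \tag{10}
$$

In particular $W\ge W_0>0$. Inserting this in (10) gives $W\ge W_0(1+\kappa L)$. The right side tends to infinity, a contradiction. ∎

**Proof of Theorem D.** Put $F(y)=f(y)-\lambda_*y$. By (9) and Jensen's inequality,
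$$DW\ge F(W).$$
The nondecreasing function $f'$ tends to infinity, since otherwise $\int_\alpha^\infty dy/f(y)$ would diverge. So for large $y$, the function $F$ is increasing and $F\ge f/2>0$.

Fix $T>0$ and put $K=\int_0^Tk$. Choose $M>0$ so large that these properties hold on $[M,\infty)$ and
$$\tau:=K\int_M^\infty\frac{dy}{F(y)}<T .$$
The solution of the ordinary differential equation
$$Ky'=F(y),\qquad y(0)=M,$$
tends to infinity as $t\uparrow\tau$. Its derivative is positive and nondecreasing. Therefore
$$
Dy=k*y'\le Ky'=F(y)\qquad\text{on }(0,\tau).
$$

Let $W_0\ge M$ and $a<\min(\tau,t_*)$. At times in $(0,a)$ where $y>W$, convexity gives
$$Dy-DW\le F(y)-F(W)\le F'(y(a))\,(y-W).$$
By Lemma 2, $y\le W\le\|u\|_{L^\infty(Q_a)}$ on $(0,a)$. Hence $t_*\le\tau<T$.

It remains to choose $T$ so that the solution cannot end by approaching $\alpha_0$. Fix $m\in(\alpha_0,0)$ and $\beta>0$ with $f\ge-\beta$ on $[m,\infty)$. Take $T$ with $\beta L(T)\le|m|$, and put $w=\beta L$. For $a<t_*$, let $J$ contain $[m,0]$ and the values of $u$ on $Q_a$. Then
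$$-f(u)-Dw\le f(-w)-f(u)\le\Lambda_J\,|u+w|\qquad\text{on }Q_a.$$
Lemma 2, applied to $-u$ and $w$, gives $u\ge-w\ge m$. By A(4), $u$ is unbounded above on $Q_{t_*}$. Since $l$ determines $k$, the number $M$ depends only on $\lambda_*$, $f$ and $l$. ∎

The statement in [VZ] does not explicitly require $\alpha_0<0$, although their existence theorem does. The comparison $y\le W$ does not use this condition. For any $\alpha_0$, it shows that when $W_0\ge M$, no bounded $u\in L^2(0,T;V)$ with $u>\alpha_0$ satisfies (2) with $g=f(u)\in L^2(Q_T)$.

## 7. Two further consequences

**The scalar blowup theorem.** Consider $Du=f(u)$, where $f$ is locally Lipschitz, and is positive and nondecreasing on $[u_0,\infty)$. Use the barrier of Theorem D with $F=f$ and $M=u_0$, and a local Lipschitz constant in place of $F'(y(a))$. It rules out a global solution whenever
$$\int_{u_0}^\infty\frac{dy}{f(y)}<\frac{T}{\int_0^Tk}\qquad\text{for some }T>0.$$
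As $T\to\infty$, the right side tends to $1/k(\infty)\in(0,\infty]$. This limit is at least $\int_0^\infty l$, because $1=k*l\ge kL$. So $\int_{u_0}^\infty dy/f(y)<\int_0^\infty l$ suffices for blowup. This gives both parts of [VZ, Theorem 6.1].

**The threshold for integrable $l$.** Let $A=A(x)$ be symmetric and $l\in L^1(0,\infty)$. Suppose that $f(0)=0$ and that $f'(0)$ exists. Then $0$ is stable if $f'(0)<\lambda_*+1/\|l\|_1$, and unstable if $f'(0)>\lambda_*+1/\|l\|_1$. This threshold is not in [VZ].

For stability, choose $\mu\in(0,\lambda_*)$ and $\kappa\in(0,1/\|l\|_1)$ with $f'(0)<\mu+\kappa$. Put $S=(1-\kappa\|l\|_1)^{-1}$ and $\sigma=1+\kappa SL$. Then $1\le\sigma\le S$ and $D\sigma=\kappa S\ge\kappa\sigma$. The comparison in Section 5 applies with $\sigma$, $\mu+\kappa$ and $\delta_0/S$ in place of $s_\gamma$, $\mu-\gamma$ and $\delta_0$.

For instability, take $\kappa=1/\|l\|_1$ in the proof of Theorem C. By (10) and Fatou's lemma, the finite number $W_\infty=\liminf_{t\to\infty}W(t)$ would satisfy $W_\infty\ge W_0+W_\infty$, which is impossible.
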